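# A short proof of decompletion by locally analytic vectors in mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porat proved that, over a Tate $\mathbb Z_p$-algebra satisfying the Tate–Sen axioms, a finite free semilinear representation of a compact $p$-adic Lie group $G$ descends to its locally analytic vectors. He also proved that the higher locally analytic vectors vanish if $\operatorname{Lie}G$ is abelian. We give a short proof directly from the axioms, using Tate's averaging, one contraction mapping and one binomial series. The proof works for every $G$, as Porat conjectured the theorem should.

## 1. Introduction

### Setting

Let $\Lambda$ be a commutative topological $\mathbb Z_p$-algebra, complete for a submultiplicative ultrametric norm with $|1|=1$ and $|p|<1$. Let a compact $p$-adic Lie group $G$ act continuously on $\Lambda$ by isometric ring automorphisms. Let $M$ be a finite free $\Lambda$-module with a continuous semilinear $G$-action. We give $M$ the supremum norm for a basis $m_1,\dots,m_r$. This includes the setting of [P, §3.1], with $|\cdot|=p^{-\mathrm{val}}$. The notions below do not change if the norm on $M$ is replaced by an equivalent one.

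The letters $U,V$ denote open normal uniform subgroups of $G$, small enough to act isometrically on $M$. They form a neighbourhood basis of $1$. An ordered basis $g_1,\dots,g_d$ of $U$ identifies $\mathbb Z_p^d$ with $U$ through $x\mapsto g_1^{x_1}\cdots g_d^{x_d}$.

By Mahler's theorem, a continuous function from $\mathbb Z_p^d$ to a Banach $\Lambda$-module has a unique expansion
$$f=\sum_{n\in\mathbb N^d}a_n\binom xn,\qquad a_n=(\Delta^nf)(0)\to0,$$
where $\Delta^n$ is the iterated forward difference. (This follows from the scalar case, since $f$ is a uniform limit of locally constant functions.)

A *radius* is a real number $\rho>1$ with $\rho|p|<1$. Write $|n|=\sum n_i$ and put
$$\mathcal C_\rho(U,M)=\{f:\rho^{|n|}\|a_n\|\to0\},\qquad \|f\|_\rho=\sup_n\rho^{|n|}\|a_n\|.$$
The group $U$ acts on this space by $(gf)(x)=g(f(g^{-1}x))$; see §5. A vector lies in $M^{\rm la}$ if its orbit map lies in some $\mathcal C_\rho(U,M)$. The higher locally analytic vectors are defined by continuous cohomology:
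$$\mathrm R^i_{\rm la}(M)=\varinjlim_{U\to1,\ \rho\to1}H^i(U,\mathcal C_\rho(U,M)).$$
This is the formula used in [P, §3.5]. The remark at the end of §6 checks that it agrees with the definition in [P, §2.3].

**Theorem.** *Suppose that $\Lambda$ satisfies the Tate–Sen axioms (TS1)–(TS4), or just their consequence $(*)$ in §2.*

1. *The map $\Lambda\otimes_{\Lambda^{\rm la}}M^{\rm la}\to M$ is an isomorphism.*
2. *$\mathrm R^i_{\rm la}(M)=0$ for all $i\ge1$. More precisely, for each $(U,\rho)$ there are $V\subset U$ and a radius $\sigma\le\rho$ such that*
$$H^i(U,\mathcal C_\rho(U,M))\to H^i(V,\mathcal C_\sigma(V,M))$$
*is zero for all $i\geq1$.*

### Previous results

Berger and Colmez axiomatised the method of Tate [T] and Sen [S] in [BC08], and related it to locally analytic vectors in [BC16]. Over $\mathbb Q_p$, vanishing theorems are due to Pan [Pan, Theorem 3.6.1] and Porat [P24, Theorem C]. Rodríguez Camargo [RC] extended the Tate–Sen method over $\mathbb Q_p$ to modules of infinite rank. See [GPP, §2] and [ALRS, §5] for recent work with rational coefficients.

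In mixed characteristic, the best result I know is Porat's [P, Theorems 1.1 and 3.1]. It consists of part 1, and of part 2 when $\operatorname{Lie}G$ is abelian. Part 2 for general $G$ is [P, Conjecture 3.3]. The foundations have since been developed in [P25] and [Ha], but I know of no other proof of the theorem and no earlier proof of that conjecture.

### What is new

The contributions are a simpler proof and the removal of the abelian hypothesis.

As in [Pan] and [P], we apply Sen's idea to a space of analytic functions. As in [P], we finish by solving a difference equation $(\gamma-1)F=f$ with a loss of radius. Porat solves it by expanding $f$ in one coordinate. To do so he constructs a canonical descent of the function space and identifies it as a tensor product.

Our solution, formula (1), involves only the iterates $(\gamma-1)^kf$. Any sufficiently large subspace on which $\gamma-1$ contracts will therefore do, and we never need to identify it. Such a subspace comes from a single quadratic fixed-point equation, (2). This removes the following ingredients of [P, §3]:

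- the Tate–Sen equivalence of categories, quoted there from earlier work, and its compatibility with tensor products;
- the exhaustion of the function space by stable submodules of finite rank, and the product decomposition of its descent, both of which use commutativity of the group;
- the quoted vanishing theorem for the cohomology of $\ker\chi$, and the Hochschild–Serre and inflation–restriction arguments;
- the limit over the levels of the normalised traces, and the cofinality of "$c$-small pairs".

Our outside inputs are Mahler's theorem, the contraction principle and textbook facts on uniform groups.

Several ideas are borrowed. The averaging in Lemma 1 is Tate's. Proposition 3 is a form of Sen's approximation argument, and working directly in infinite rank follows [RC]. Replacing normalised traces by a boundedness condition is in the spirit of [DLLZ, Appendix A]. The use of Iwasawa algebra norms in §5 goes back to Lazard; see [JN] for mixed characteristic. Part 1 is deduced from an analytic basis as in [BC16, Proposition 2.3].

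## 2. What we use from the axioms

An additive map $\phi$ has *norm at most $c$* if $\|\phi(v)\|\le c\|v\|$ for all $v$.

**Hypothesis $(*)$.** There is a constant $\kappa\ge1$ with the following property. Every sufficiently small $V$ has a continuous homomorphism $t:V\to\mathbb Z_p$ and an element $\gamma$ with $t(\gamma)=1$ such that, writing
$$H=\ker t,\qquad T=\gamma-1,$$
the following two conditions hold.

**(I)** For every open subgroup $H'\subset H$ there is $\alpha\in\Lambda^{H'}$ with $|\alpha|\le\kappa$ and $\sum_{s\in H/H'}s(\alpha)=1$.

**(II)** There is a closed $\gamma$-stable subring $A\subset\Lambda^H$ on which $T$ has norm at most some $\tau<1$. There are additive maps $R:\Lambda^H\to A$ and $S:\Lambda^H\to\Lambda^H$, of norm at most $\kappa$, with
$$R+TS=\mathrm{id}.$$

The constant $\tau$ may depend on $V$, but $\kappa$ may not.

**The Tate–Sen axioms imply $(*)$.** The axioms [P, §3.2] concern a character $\chi:G_0\to\mathbb Z_p^\times$ with open image, where $G_0\subset G$ is open, and constants $c_1,c_2,c_3>0$. For small $V$ we have $\chi(V)\cong\mathbb Z_p$. This gives $t$ and $\gamma$, with $H=V\cap\ker\chi$. For small $V$ and all sufficiently large $n$, the axioms contain these assertions:

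- (TS1): Condition (I) holds with the bound $p^{c_1}$.
- (TS2): There are a closed $\gamma$-stable subring $\Lambda_{H,n}\subset\Lambda^H$ and an additive projection $R_{H,n}$ onto it of norm at most $p^{c_2}$.
- (TS3): $T$ is invertible on $(1-R_{H,n})\Lambda^H$, with inverse of norm at most $p^{c_3}$.
- (TS4): $T$ has norm at most some $\tau<1$ on $\Lambda_{H,n}$.

(In (TS3) the range is $n\ge\max(n(\gamma),n(V))$, as in [BC08, Définition 3.1.3]. One inequality is misprinted in the arXiv text of [P].)

Fix one such $n$ and take
$$A=\Lambda_{H,n},\qquad R=R_{H,n},\qquad S=T^{-1}(1-R),\qquad \kappa=p^{\max(c_1,\,c_2+c_3)}.$$
This proves $(*)$.

In §§3–4 we fix $V$ satisfying (I) and (II). A *Banach $V$-module* is a complete ultrametrically normed $\Lambda$-module, with $\|av\|\le|a|\|v\|$, carrying a continuous semilinear action of $V$ by isometries. *Morphisms* are continuous, $\Lambda$-linear and equivariant.

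## 3. Cohomology

**Lemma 1.** *Let $N$ be a Banach $V$-module and $v\in N$. Put $\eta(v)=\sup_{h\in H}\|hv-v\|$. There is $v'\in N^H$ such that $\|v'-v\|\le\kappa\eta(v)$, and such that $\pi(v')=\pi(v)$ for every morphism $\pi$ for which $\pi(v)$ is $H$-fixed.*

*Proof.* We may assume $\eta(v)>0$. Choose an open subgroup $H'\subset H$ that moves $v$ by at most $\eta(v)/(2\kappa)$. Take $\alpha$ as in (I), choose representatives $s$ for $H/H'$, and put
$$v_1=\sum_s s(\alpha v).$$
Then $v_1-v=\sum_s s(\alpha)(sv-v)$. This has norm at most $\kappa\eta(v)$ and is killed by every $\pi$ as in the statement.

For $h\in H$ write $hs=s'h_s$, where $h_s\in H'$ and $s\mapsto s'$ permutes the representatives. Then
$$hv_1-v_1=\sum_s s'\big(\alpha\,(h_sv-v)\big),$$
so $\eta(v_1)\le\eta(v)/2$. Iterate, and let $v'$ be the limit. ∎

Let $K^i$ be the Banach $V$-module of continuous functions $V^{i+1}\to N$, with the supremum norm and the action
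$$(gf)(x_0,\dots,x_i)=g\big(f(g^{-1}x_0,\dots,g^{-1}x_i)\big).$$
Regard $t$ as the scalar function $t(x_0)$. It is fixed by $H$, and $\gamma t=t-1$. For $f\in(K^i)^H$ define
$$\mathcal I f=-\sum_{k\ge0}\binom{t}{k+1}\,T^kf.\tag{1}$$
The $T^kf$ are the Mahler coefficients of the continuous map $z\mapsto\gamma^zf$ on $\mathbb Z_p$, so they tend to $0$. Hence (1) converges in $(K^i)^H$. Since $\gamma T^k=T^k+T^{k+1}$, Pascal's rule gives
$$\gamma\,\mathcal If=-\sum_{k\ge0}\binom{t-1}{k+1}T^kf-\sum_{k\ge1}\binom{t-1}{k}T^kf=\mathcal If+f.$$
Thus $T\mathcal If=f$.

**Lemma 2.** *For a Banach $V$-module $N$, we have $H^i(V,N)=0$ for $i\ge2$, and $H^1(V,N)\cong N^H/T(N^H)$ naturally in $N$.*

*Proof.* The standard complex $0\to N\to K^0\to K^1\to\cdots$ is exact, and its differentials are morphisms. By definition, $(K^\bullet)^V$ computes $H^*(V,N)$.

By Lemma 1, an $H$-fixed element in the image of a differential has an $H$-fixed preimage. So $(K^\bullet)^H$ has cohomology $N^H$ in degree $0$ and none in positive degrees. Since $T\mathcal If=f$, the sequence of complexes
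$$0\to(K^\bullet)^V\to(K^\bullet)^H\xrightarrow{\,T\,}(K^\bullet)^H\to0$$
is exact. Its long exact sequence gives the result. ∎

## 4. The fixed point

A family $(u_i)$ of nonzero vectors of $N$, possibly infinite, is an *orthogonal basis* if every vector is uniquely a convergent sum $\sum a_iu_i$ with $a_i\in\Lambda$, and
$$\Big\|\sum a_iu_i\Big\|=\sup_i|a_i|\,\|u_i\|.$$
Suppose that $\|e_i-u_i\|\le\frac12\|u_i\|$ for all $i$. Then $(e_i)$ is again an orthogonal basis, and $\|e_i\|=\|u_i\|$. Indeed, the linear map $u_i\mapsto e_i$ is within $\frac12$ of the identity, so it is an isometric automorphism.

Put $\varepsilon=1/(2\kappa^3)$ and $\theta=\max(\tau,\frac12)<1$. Note that $\varepsilon$ does not depend on $V$.

**Proposition 3.** *Let $N$ be a Banach $V$-module with an orthogonal basis $(u_i)$ such that*
$$\|gu_i-u_i\|\le\varepsilon\|u_i\|\qquad\text{for all }g\in V\text{ and all }i.$$
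*Then there is a $T$-stable additive subgroup $D\subset N^H$ such that:*

- *(a) $D$ contains an orthogonal basis $(e_i')$ of $N$ with $\|e_i'\|=\|u_i\|$;*
- *(b) $T$ has norm at most $\theta$ on $D$;*
- *(c) $N^H=D+T(N^H)$.*

*Proof.* Put $\delta=\kappa\varepsilon$, so that $\kappa^2\delta=\frac12$. Lemma 1 gives $e_i\in N^H$ with $\|e_i-u_i\|\le\delta\|u_i\|$. These vectors form an orthogonal basis, and $\|Te_i\|\le\delta\|e_i\|$. In any $H$-fixed orthogonal basis, $N^H$ consists of the vectors with coordinates in $\Lambda^H$.

Let $\mathcal E$ be the Banach ring of bounded $\Lambda$-linear operators $Z$ on $N$ whose matrix entries, defined by $Ze_j=\sum_i z_{ij}e_i$, lie in $\Lambda^H$. The operator norm is
$$\|Z\|=\sup_{i,j}|z_{ij}|\,\|e_i\|/\|e_j\|.$$
Applying a bounded additive map to all entries preserves the convergence of each column. Hence $\gamma,R,S$ act entrywise on $\mathcal E$, with norms at most $1,\kappa,\kappa$.

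Define $E\in\mathcal E$ by $Ee_j=Te_j$, so that $\|E\|\le\delta$. Consider the equation
$$Z=E-E\cdot\gamma(S(Z))+S(Z)\cdot R(Z).\tag{2}$$
On the ball $\|Z\|\le\delta$, the right side is Lipschitz with constant $\kappa^2\delta=\frac12$, and it sends $0$ to $E$. It is therefore a contraction of that ball. Let $Z$ be its fixed point, and put
$$B=1-S(Z),\qquad W=R(Z).$$
Then $\|B-1\|$ and $\|W\|$ are at most $\kappa\delta\le\frac12$, and the entries $w_{ij}$ of $W$ lie in $A$. By (II), $Z=R(Z)+\gamma(S(Z))-S(Z)$. Substituting this on the left of (2) and rearranging gives
$$(1+E)\,\gamma(B)=B\,(1+W).$$

The vectors $e_j'=Be_j$ form an $H$-fixed orthogonal basis, with $\|e'_j\|=\|u_j\|$. Semilinearity gives $\gamma(Be_j)=(1+E)\gamma(B)e_j$. Therefore
$$Te_j'=\sum_iw_{ij}e_i',\qquad \|Te'_j\|\le\kappa\delta\|e'_j\|.$$
Let $D$ be the set of vectors whose coordinates in the basis $(e_j')$ lie in $A$. It is a closed $A$-submodule of $N^H$ containing all $e_j'$ and $Te_j'$. In particular (a) holds.

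For coordinates $a_j\in\Lambda^H$ we have
$$T\Big(\sum a_je_j'\Big)=\sum T(a_j)\,e_j'+\sum\gamma(a_j)\,Te_j',\tag{3}$$
and the last sum has norm at most $\kappa\delta\|\sum a_je_j'\|$. Taking $a_j\in A$ shows that $D$ is $T$-stable and proves (b).

Finally, define an additive map $\Phi:N^H\to N^H$ by
$$\Phi\Big(\sum a_je_j'\Big)=\sum R(a_j)e_j'+T\Big(\sum S(a_j)e_j'\Big).$$
By (3) and $R+TS=\mathrm{id}$, the map $\Phi-\mathrm{id}$ has norm at most $\kappa^2\delta=\frac12$. So $\Phi$ is bijective, by the geometric series. Its image lies in $D+T(N^H)$, which proves (c). ∎

## 5. Elementary properties of analytic functions

This section does not use $(*)$. Write $(L_gf)(x)=f(g^{-1}x)$.

**Lemma 4.** *Let $\rho$ be a radius.*

- *(a) If $\phi\in\mathcal C_\rho(U,\Lambda)$ and $f\in\mathcal C_\rho(U,M)$, then $\phi f\in\mathcal C_\rho(U,M)$ and $\|\phi f\|_\rho\le\|\phi\|_\rho\|f\|_\rho$.*
- *(b) If $t:U\to\mathbb Z_p$ is a continuous homomorphism, then $\|\binom tk\|_\rho\le\rho^k$.*
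- *(c) The $L_g$, for $g\in U$, are isometries of $\mathcal C_\rho(U,M)$, and $L_g\to1$ in operator norm as $g\to1$.*
- *(d) For $V\subset U$, restriction maps $\mathcal C_\rho(U,M)$ to $\mathcal C_\rho(V,M)$ with norm at most $1$.*

*Proof.* A $\mathbb Z_p$-valued polynomial on $\mathbb Z_p^d$ of total degree at most $k$ has Mahler coefficients in $\mathbb Z_p$, and they vanish for $|n|>k$. So its $\rho$-norm is at most $\rho^k$. Applied to $\binom xn\binom x{n'}$, this gives (a). It also gives (b), because $t(x)=\sum x_it(g_i)$ is linear.

For (c) and (d), let $J$ be the maximal ideal of $\mathbb Z_p[[U]]$, and put $b^n=(g_1-1)^{n_1}\cdots(g_d-1)^{n_d}$. We use the following standard fact about uniform groups [DDMS, Chapter 7]:

> The ideals $J^k$ are open. Each element of $J^k$ is a convergent sum $\sum c_nb^n$ with $c_n\in\mathbb Z_p$ and $v_p(c_n)+|n|\ge k$.

(For abelian $U$ this is immediate, since $\mathbb Z_p[[U]]$ is the power series ring in the $g_i-1$.)

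A continuous $f:U\to M$ extends to a continuous $\mathbb Z_p$-linear map on $\mathbb Z_p[[U]]$, and $f(b^n)=a_n$. Put
$$\nu_k(f)=\rho^k\sup_{\mu\in J^k}\|f(\mu)\|,\qquad q=\max(\rho^{-1},\rho|p|)<1.$$
The quoted fact and $b^n\in J^{|n|}$ give
$$\max_{|n|=k}\rho^{|n|}\|a_n\|\ \le\ \nu_k(f)\ \le\ \sup_n\,q^{\left|k-|n|\right|}\rho^{|n|}\|a_n\|.$$
Hence $f\in\mathcal C_\rho(U,M)$ if and only if $\nu_k(f)\to0$, and then $\|f\|_\rho=\sup_k\nu_k(f)$. In particular, the space and its norm do not depend on the ordered basis.

Since $g^{-1}J^k=J^k$, each $L_g$ is an isometry. For any $l$, all $g$ close enough to $1$ satisfy $g^{-1}-1\in J^l$. For these $g$ we have $\nu_k(L_gf-f)\le\rho^{-l}\nu_{k+l}(f)$. This proves (c). The maximal ideal of $\mathbb Z_p[[V]]$ is contained in $J$, which proves (d). ∎

We have $gf=g\circ L_gf$. Composition with $g$ acts on each Mahler coefficient separately. It is isometric, and $g\circ f\to f$ as $g\to1$ because $\rho^{|n|}\|a_n\|\to0$. So $\mathcal C_\rho(U,M)$ is a Banach $U$-module.

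## 6. Proof of the theorem

**Part 1.** Choose $V$ satisfying (I) and (II), so small that $\|gm_j-m_j\|\le\varepsilon$ for all $g\in V$ and all $j$. Proposition 3 gives an $H$-fixed orthogonal basis $e_1',\dots,e_r'$ of $M$ with $\|e'_j\|=1$ and $\|T^ke_j'\|\le\theta^k$. For $g\in V$,
$$ge_j'=\gamma^{t(g)}e_j'=\sum_{k\ge0}\binom{t(g)}kT^ke_j'.$$
Let $P(g)$ be the matrix of $g$ in this basis, and choose a radius $\sigma$ with $\sigma\theta<1$. By Lemma 4(b), the entries of $P-1$ lie in $\mathcal C_\sigma(V,\Lambda)$ and have norm at most $\sigma\theta<1$. This space is a Banach ring by Lemma 4(a), so $P$ is invertible over it.

If $m\in M$ has coordinate column $a\in\Lambda^r$, then $gm$ has coordinate column $P(g)\,g(a)$. By Lemma 4(d), the entries of $P^{\pm1}$ remain analytic when $V$ and $\sigma$ are decreased. Thus $m$ is locally analytic if and only if its coordinates are. So $M^{\rm la}=\bigoplus_j\Lambda^{\rm la}e_j'$, which proves part 1.

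**Part 2.** Fix $(U,\rho)$ and put $N=\mathcal C_\rho(U,M)$. The functions $u=\binom xn m_j$ form an orthogonal basis of $N$. They satisfy
$$gu-u=g\circ(L_gu-u)+\binom xn(gm_j-m_j),$$
and hence
$$\|gu-u\|_\rho\le\max\big(\|L_g-1\|,\ \|gm_j-m_j\|\big)\,\|u\|_\rho.$$
By Lemma 4(c), we can choose $V\subset U$ satisfying (I) and (II) such that this maximum is at most $\varepsilon$ for all $g\in V$ and all $j$. Let $D\subset N^H$ be given by Proposition 3. Choose a radius $\sigma\le\rho$ with $\sigma\theta<1$, and put $N'=\mathcal C_\sigma(V,M)$.

The map in the theorem factors through the map $H^i(V,N)\to H^i(V,N')$ induced by restriction of functions. For $i\ge2$ these groups vanish by Lemma 2. For $i=1$, the same lemma identifies the map with
$$N^H/T(N^H)\to N'^H/T(N'^H).$$
By Proposition 3(c), each class on the left is represented by some $f\in D$. Formula (1) gives an $H$-fixed continuous function $F=\mathcal I(f|_V):V\to M$ with $TF=f|_V$. By Lemma 4 and Proposition 3(b), the terms of that series satisfy
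$$\Big\|\binom t{k+1}\,(T^kf)|_V\Big\|_\sigma\le\sigma^{k+1}\theta^k\|f\|_\rho\longrightarrow0.$$
So the series converges in $N'$. Hence $F\in N'^H$, and the class of $f$ maps to zero. ∎

**Remark (the inductive topology).** In [P, §2.3], cochains take values in $\mathcal C^{\rm la}=\varinjlim_\rho\mathcal C_\rho(U,M)$ with the inductive topology. This gives the same groups $\mathrm R^i_{\rm la}(M)$, because a continuous map $c$ from a compact space $X$ to $\mathcal C^{\rm la}$ is a continuous map into some $\mathcal C_\rho(U,M)$.

To see this, put $\beta_k=\sup\{\|a_n(c(y))\|:y\in X,\ |n|=k\}$. For any positive sequence with $\omega_k^{1/k}\to1$, the norm $\sup_n\omega_{|n|}\|a_n\|$ is continuous on every $\mathcal C_\rho(U,M)$, hence on $\mathcal C^{\rm la}$. So $\omega_k\beta_k$ is bounded. In particular $\beta_k$ is bounded. If $\beta_k^{1/k}\to1$ along a subsequence, taking $\omega_k=k/\beta_k$ there and $\omega_k=1$ elsewhere gives a contradiction. Therefore $\rho^k\beta_k\to0$ for some radius $\rho$. Then $c$ is the uniform limit in $\mathcal C_\rho(U,M)$ of its Mahler truncations, which are continuous.
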